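# Weakly stable shock waves: nonlinear well-posedness in the WR class and ill-posedness at glancing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Majda's existence theorem for smooth multidimensional shock fronts from uniformly stable shocks to the whole WR class of weakly stable shocks. The result holds for every symmetric hyperbolic system with constant multiplicities, in every dimension, and for large data. It covers the D'yakov–Kontorovich regime of full gas dynamics. For compressible neo-Hookean elastodynamics we then determine exactly which planar Lax shocks are well posed: those whose Lopatinskii determinant has no glancing zero. The others are ill posed in the sense of Hadamard, although they have no unstable normal mode. In three dimensions they can fill an open set.

## 1. Introduction

### 1.1 Previous work

Majda [Ma] proved that a shock front persists for a short time if it satisfies the uniform Lopatinskii condition; see also [Me2]. A shock is *weakly stable* if its Lopatinskii determinant has neutral zeros but no unstable ones. Benzoni-Gavage, Rousset, Serre and Zumbrun [BRSZ] showed that weakly stable problems include an open class, called WR.

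For weakly stable shocks, Coulombel [Cou] proved a linear estimate with loss of one derivative, under structural assumptions that he verified for isentropic gas dynamics. In the WR class this loss is unavoidable [CG]. Correa [Cor] proved a priori estimates for linear WR problems with smooth coefficients. Nonlinear existence was proved by Coulombel and Secchi [CS] for weakly stable shocks of isentropic gas dynamics and for liquid–vapour transitions. I know of no nonlinear theorem for general systems.

In elastodynamics, Morando, Trakhinin and Trebeschi [MTT] and Trakhinin [Tr] found the exact domain of uniform stability in two dimensions, and [Tr] shows that all other Lax shocks are weakly stable. Higher dimensions are treated in [PV, ST]. Trakhinin [Tr] conjectured that the weakly stable shocks are nonlinearly structurally stable.

### 1.2 General systems

Let $d\ge2$. The space variables are $(y',x)\in\mathbb R^{d-1}\times\mathbb R$. Put $y=(y_0,y')=(t,y')$ and $\partial_j=\partial_{y_j}$. On the two sides of a front with unit normal $n$ and normal speed $\sigma$, consider
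$$\sum_{j=0}^{d-1}A_j(U^\pm)\partial_jU^\pm+A_d(U^\pm)\partial_xU^\pm=0,\qquad \mathcal G(U^+,U^-,n,\sigma)=0\ \text{ on the front}.\tag{1}$$
The $A_j$ are smooth, real and symmetric, $A_0>0$, and the characteristic speeds have constant multiplicities. The jump function $\mathcal G$ is smooth and real.

Fix a planar solution $\underline U^\pm$, in coordinates in which its front is $x=0$. For a nearby front $x=\varphi(y)$ put
$$u(y,x)=\big(U^+(y,\varphi+x)-\underline U^+,\ U^-(y,\varphi-x)-\underline U^-\big),\qquad x\ge0 .$$
Then (1) becomes
$$L(u,\nabla\varphi)u:=\sum_{j<d}\mathbf A_j\partial_ju+\mathbf N\partial_xu=0,\qquad \mathbf G(u|_{x=0},\nabla\varphi)=0,\tag{2}$$
where $\mathbf A_j=\operatorname{diag}(A_j(U^+),A_j(U^-))$, $\mathbf N=\varsigma(\mathbf A_d-\sum_{j<d}\partial_j\varphi\,\mathbf A_j)$ and $\varsigma=\operatorname{diag}(I,-I)$.

Assume that $\mathbf N$ is invertible at the planar solution. Write the linearized jump condition as $BV+\sum b_j\partial_j\psi$. For $\zeta=(\tau,\eta)\neq0$, with $\tau=\gamma+i\delta$, $\gamma\ge0$ and $\eta\in\mathbb R^{d-1}$, set
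$$G(\zeta)=-\mathbf N^{-1}\Big(\tau\mathbf A_0+i\sum_{j=1}^{d-1}\eta_j\mathbf A_j\Big),\qquad b(\zeta)=\tau b_0+i\sum_{j=1}^{d-1}\eta_jb_j .$$
The stable subspace $E^-(\zeta)$ of $G$ extends continuously to $\gamma=0$. Assume that there are $\dim E^-+1$ jump conditions, as for a Lax shock. The *Lopatinskii determinant* $\Delta(\zeta)$ is the determinant of $(V,\psi)\mapsto BV+b(\zeta)\psi$ on $E^-\times\mathbb C$.

A point with $\gamma=0$ is *hyperbolic* if, on both sides, every normal frequency $\xi$ solving the dispersion relation is real and has nonzero normal group velocity.

**Definition.** The planar solution is *regular* if $\Delta\ne0$ for $\gamma>0$, and every zero with $\gamma=0$ is a hyperbolic point at which $\partial_\tau\Delta\neq0$.

Thus regular means uniformly stable or of class WR.

Initial data consist of $U^\pm$, the front and its speed. They are *compatible* if they are the initial values of a smooth configuration that satisfies (1) to infinite order at $t=0$.

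**Definition.** Consider (2) with $y'\in\mathbb T^{d-1}=(\mathbb R/2\pi\mathbb Z)^{d-1}$. Solutions $w=(u,\varphi)$ and data $w_0=(u,\varphi,\partial_t\varphi)|_{t=0}$ are taken smooth with bounded derivatives. The planar solution is *$\theta$-well posed* if there are $s,\delta_0,T,C>0$ with the following property. Every compatible datum with $\|w_0\|_{C^s}\le\delta_0$ has a unique solution on $[0,T]$, and any two of these solutions satisfy
$$\|w-\tilde w\|_{C^1}\le C\|w_0-\tilde w_0\|_{C^s}^{\theta}.\tag{3}$$

This definition allows any finite loss of derivatives.

**Theorem A.**

(a) *Consider compatible data whose front is a smooth compact hypersurface, with $U^\pm$ smooth up to the front and constant outside a ball. Suppose that the tangent planar solution is regular at each point of the front. Then (1) has a unique piecewise smooth solution on some interval $[0,T]$, $T>0$.*

(b) *Every regular planar solution is $1$-well posed.*

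For example, consider a Lax shock of the full Euler equations with downstream Mach number $M$, Grüneisen coefficient $\Gamma>0$ and compression ratio $R$. It is of class WR in the D'yakov–Kontorovich range
$$\frac1{1+\Gamma}<M^2(R-1)<\frac{1+M}{\Gamma}.$$
It is uniformly stable below this range and violently unstable above it ([Ma], [BS, Ch. 15], [CW, §2]). Theorem A gives nonlinear existence throughout the range.

### 1.3 Elastodynamics

Let $F_1,\dots,F_d$ be the columns of the deformation gradient $F$, let $p'(\rho)>0$, and put $D_t=\partial_t+v\cdot\nabla$. The equations are
$$D_t\rho+\rho\operatorname{div}v=0,\qquad D_tv+\rho^{-1}\nabla p=\sum_j(F_j\cdot\nabla)F_j,\qquad D_tF_j=(F_j\cdot\nabla)v,\tag{4}$$
with the constraints
$$\operatorname{div}(\rho F_j)=0,\qquad\rho\det F=1.\tag{5}$$
Put $\mathfrak m=\rho^-(v^-\cdot n-\sigma)>0$ and $\mathfrak b_j=\rho^-F_j^-\cdot n$. The jump conditions for a shock [MTT, ST] are
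$$(\mathfrak m^2-|\mathfrak b|^2)[1/\rho]+[p]=0,\qquad[v]=\mathfrak m[1/\rho]\,n,\qquad[F_j]=\mathfrak b_j[1/\rho]\,n.\tag{6}$$

For a planar shock, let $e$ be the unit vector in the $x$ direction. Choose a frame and units such that
$$\sigma=0,\qquad v^+=Me,\qquad\rho^+=p'(\rho^+)=1.$$
This changes only the constant in the second constraint. Write
$$F=F^+,\quad f=F^\top e,\quad m^2=M^2-|f|^2,\quad R=\rho^+/\rho^-\neq1,\quad\langle k\rangle^2=k\cdot k+F^\top k\cdot F^\top k.$$
The Lax conditions are $0<m^2<1$ and $R^2m^2>p'(\rho^-)$. For $k=(\eta,\xi)\in\mathbb R^d$ put
$$\mathfrak g(k)=\xi+f\cdot F^\top k-M\langle k\rangle .$$
Call the shock *glancing* if $Rm^2>1$ and
$$\mathfrak g(\eta,1)=0\quad\text{for some }\eta\text{ with }|\eta|=\varrho:=\sqrt{\frac{1-m^2}{Rm^2-1}}.\tag{7}$$

**Theorem B.** *Consider a planar Lax shock of (4)–(6), for any pressure law and any $d\ge2$. It satisfies $\Delta\neq0$ for $\gamma>0$, and the following hold.*

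(i) *If it is not glancing, it is regular. Hence Theorem A applies, and the solutions preserve (5).*

(ii) *If it is glancing, it is not $\theta$-well posed for any $\theta>1/2$, even among data satisfying (5).*

(iii) *For $d=2$, let $f'$ be the tangential row of $F$, and put $\ell_0=f\cdot f'$ and $S^2=(1+|f|^2)(1+|f'|^2)-\ell_0^2$. The shock is glancing exactly when, for one choice of sign,*
$$(1+|f|^2)^2(Rm^2-1)=\big(MS\pm|\ell_0|\sqrt{1-m^2}\big)^2 .$$
*For $d\geq3$ and $p=2\sqrt\rho$, the glancing shocks contain a nonempty open set.*

With $S>0$, the minus sign in (iii) is the boundary of uniform stability found in [Tr]. So Trakhinin's conjecture holds off two hypersurfaces. On those hypersurfaces, and on an open set in three dimensions, well-posedness fails. As in [LNT], ill-posedness here means that existence, uniqueness and Hölder dependence with exponent above $1/2$ cannot all hold. I do not claim that existence alone fails.

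The mechanism in (ii) is that a weak shear behind the shock bends sound waves back to the front, and each reflection amplifies them. Related effects for the scalar wave equation with an oblique boundary condition were found by Ikawa [Ik] and Eskin [Es].

## 2. The frozen symbols

Fix a regular planar solution. We embed its frozen problem in a family with a finite-dimensional parameter $a$ near $0$. In this family we may:

- vary the two states;
- make, on each side, a real linear change of the independent variables close to the identity;
- replace $B$ and the $b_j$ by arbitrary nearby real matrices.

The systems remain symmetric hyperbolic and noncharacteristic. They keep constant multiplicities, by the implicit function theorem on each sheet of the characteristic variety.

Define the boundary symbol and the adjoint symbols by
$$\beta(V,z)=\beta_1V+\beta_2z:=BV+|\zeta|^{-1}b(\zeta)z,$$
$$G^\sharp=-G^*,\qquad\beta^\sharp(W,\mu)=(W-\beta_1^*\mu,\ \beta_2^*\mu).$$

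We use Kreiss's theorem in its local form ([Kr], [Me1], [MZ]). *Let $|\zeta_0|=1$, and let $X$ be a subspace with $X\cap E^-(\zeta_0)=\{0\}$. Near $(0,\zeta_0)$ there is a smooth Hermitian matrix $S(a,\zeta)$ with $\operatorname{Re}(SG)\ge c\gamma$, $c>0$, such that $S(0,\zeta_0)$ is positive definite on $X$.*

**Lemma 1.** *Each $\zeta_0$ has a conic neighbourhood on which, for small $a$, one of the following holds. All symbols are smooth and homogeneous.*

**(K)** *There is a Hermitian $S$ of degree $0$ with $\operatorname{Re}(SG)\ge c\gamma$ and*
$$(SV,V)+C|\beta(V,z)|^2\ge c(|V|^2+|z|^2).$$

**(H)** *There are matrices $\ell,\ell_{\rm in}$ of degree $1$ whose rows together form a basis, each row belonging to one side, such that*
$$\ell G=H\ell,\qquad\ell_{\rm in}G=H_{\rm in}\ell_{\rm in},\qquad\operatorname{Re}H\ge c\gamma .$$
*Here $H$ and $H_{\rm in}$ are diagonal, and on each side their spectra are disjoint. Moreover, the square matrix $\mathsf M(V,z)=(|\zeta|\beta(V,z),\ell V)$ satisfies*
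$$\mathsf M'\mathsf M=(\gamma+i\vartheta)I$$
*for some $\mathsf M'$ of degree $0$ and some real $\vartheta$ of degree $1$.*

*The same is true of $(G^\sharp,\beta^\sharp)$.*

*Proof.* If $\Delta(\zeta_0)\ne0$, apply Kreiss's theorem with $X$ the projection of $\ker\beta$ onto the $V$ component. The form $(SV,V)$ is then positive definite on $\ker\beta$, which gives (K).

Suppose $\Delta(\zeta_0)=0$. On each side the eigenvalues $i\xi$ of $G$ solve $\tau+i\lambda_k(a,\eta,\xi)=0$, where $\lambda_k$ is a characteristic speed and $\partial_\xi\lambda_k\neq0$. They are therefore smooth, semisimple and holomorphic in $\tau$. Their real parts are $\gamma$ times nonvanishing functions. Separating the two signs gives $\ell$ and $\ell_{\rm in}$, with $\ker\ell=E^-$.

For $\gamma=0$ the spectral projectors are real. Applying the projector onto $E^-$ to a fixed real basis, we may take $\Delta$ holomorphic in $\tau$, with $i\Delta$ real for $\gamma=0$. By the real implicit function theorem, the simple zero stays on $\gamma=0$ as $(a,\eta)$ varies. Thus $\Delta$, and with it $\det\mathsf M$, is a nonvanishing multiple of some $\gamma+i\vartheta$. Take for $\mathsf M'$ a multiple of the adjugate of $\mathsf M$.

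The matrix $G^\sharp$ is conjugate by $\mathbf N$ to the symbol at $(\bar\tau,-\eta)$ of the system with $\mathbf N$ replaced by $-\mathbf N$. So Kreiss's theorem applies to it. Its stable subspace is $(E^-)^\perp$. On this subspace $\beta^\sharp$ is block triangular, and its determinant is a nonvanishing multiple of $\bar\Delta$. Both arguments therefore apply to the adjoint. ∎

Since $S\le0$ on $E^-$, property (K) excludes zeros of $\Delta$. The proof therefore also shows that regularity is an open condition.

## 3. The linear problem

Now let $\gamma\ge1$, and let $(\delta,\eta)$ be dual to $y\in\mathbb R^d$. The class $S^l$ consists of the symbols $q$ with
$$|\partial_{x,y}^\alpha\partial_{\delta,\eta}^{\alpha'}q|\le C_{\alpha\alpha'}|\zeta|^{l-|\alpha'|}.$$
Operators act in $y$. Symbols independent of $y$ are identified with Fourier multipliers. Put $\Lambda=|\zeta|$ and
$$|v|_s=\|\Lambda^sv\|_{L^2(\mathbb R^d)},\qquad\|V\|_s^2=\int_0^\infty|V(x)|_s^2\,dx .$$
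Then $|v|_{s-1}\le\gamma^{-1}|v|_s$. We use the standard calculus and the sharp Gårding inequality for systems [Hö, §§18.5–18.6]. Their constants are uniform in $\gamma$ and involve finitely many seminorms.

The next estimate has the form of those in [Cou, Cor]. We need it also for the adjoint and for arbitrary matrix lower-order terms.

**Proposition 2.** *There are $\varepsilon_0>0$ and $k_0$ with the following property. Let $(G,\beta)$ be a direct sum of $n$ copies of either pair in Lemma 1. Let $a(y,x)$ be smooth with bounded derivatives, with $a=0$ for $x\ge1$ and $\|a\|_{C^1}\le\varepsilon_0$. Put*
$$P=\partial_x-\operatorname{Op}(G(a,\zeta)+\mathsf C),\qquad\mathfrak B=\operatorname{Op}(\beta(a|_{x=0},\zeta)+\beta_{-1}),$$
*where $\beta_{-1}\in S^{-1}$, and $\mathsf C\in S^0$ does not couple the two sides. Then, for $\gamma\ge\gamma_0$ and $Y=(V(0),z)$,*
$$\gamma\|V\|_0^2+|Y|_0^2\le C\big(\gamma^{-3}\|PV\|_1^2+\gamma^{-2}|\mathfrak BY|_1^2\big)\tag{8}$$
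*whenever $\|V\|_2+\|\partial_xV\|_1+|z|_1<\infty$. The constants $C,\gamma_0$ depend only on $n$, on $\|a\|_{C^{k_0}}$, and on the seminorms of $\mathsf C,\beta_{-1}$ of order at most $k_0$.*

*Proof.* By density, take $V$ and $z$ in the Schwartz class. Put $f=PV$ and $g=\mathfrak BY$. Let $\mathcal N^2$ be the left side of (8), and $\mathcal D^2$ the bracket on the right.

The symmetrizer $-\mathbf N$, or $\mathbf N^{-1}$ for the adjoint, gives
$$\gamma\|V\|_0^2\le C(|V(0)|_0^2+\gamma^{-1}\|f\|_0^2).$$
By a finite partition of unity, it therefore suffices to prove
$$|\chi Y|_0^2\le C(\mathcal D^2+\gamma^{-2}\mathcal N^2)\tag{9}$$
for multipliers $\chi$ of degree $0$ supported near a given unit vector $\zeta_0$.

Let $\Gamma_r=\{|\zeta/|\zeta|-\zeta_0|<r\}$. Choose $r$ such that Lemma 1 holds on $\Gamma_4{}_r$, and take $\chi$ supported in $\Gamma_r$. Let $\chi_1\ge0$ have degree $0$, be supported in $\Gamma_{4r}$, and equal $1$ on $\Gamma_{3r}$. The finite cover is fixed before $\varepsilon_0$.

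*Case (K).* We have
$$\|(\partial_x-\operatorname{Op}G)\chi V\|_0\le C(\|f\|_0+\|V\|_0),\qquad|\operatorname{Op}(\beta)\chi Y|_0\le C(|g|_0+|Y|_{-1}).$$
Integrate $\partial_x\operatorname{Re}(\operatorname{Op}(\chi_1S)\chi V,\chi V)$ over $x>0$, and apply Gårding's inequality to the two inequalities in (K). This gives
$$\gamma\|\chi V\|_0^2+|\chi Y|_0^2\le C\big(\gamma^{-1}\|f\|_0^2+\gamma^{-1}\|V\|_0^2+|g|_0^2+|Y|_{-1}^2\big),$$
which implies (9).

*Case (H), step 1: decoupling the outgoing modes.* We seek $X\in S^{-1}$ and $\mathsf C_1\in S^0$ such that $Q=\operatorname{Op}(\chi_1(\ell+X\ell_{\rm in}))$ satisfies
$$(\partial_x-\operatorname{Op}(\chi_1H+\mathsf C_1))Q=QP+\operatorname{Op}(q),\tag{10}$$
where $q\in S^2$ has order $0$ on $\Gamma_{3r}$.

On $\Gamma_{3r}$ the part of $q$ of order two is $\ell G-H\ell=0$. The part of order one is
$$(XH_{\rm in}-HX+q_{\rm in})\ell_{\rm in}+(q_{\rm out}-\mathsf C_1)\ell .$$
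Here $q_{\rm in},q_{\rm out}\in S^0$ are independent of $X$ and $\mathsf C_1$, and do not couple the sides. Take $\mathsf C_1=\chi_1q_{\rm out}$, and solve for $X$ entry by entry using the disjoint spectra. This proves (10).

*Step 2: the outgoing trace gains a derivative.* Choose a smooth nondecreasing function $\mu\le4$, constant for large $x$, with $\mu(x)=2+x$ on $[0,1]$. Put
$$\Theta=r^2\mu(x)-\big|\zeta/|\zeta|-\zeta_0\big|^2 .$$
Let $h(s)=e^{-1/s}$ for $s>0$ and $h(s)=0$ otherwise. Let $k(s)=h(s)/s$, so that $k^2=hh'$. Below, $h,h',k,k'$ are evaluated at $\Theta$. They are multipliers supported in $\overline{\Gamma_{2r}}$.

Set $w=QV$ and $W=hw$. Then $\|w\|_{-1}\le C\|V\|_0$. Commuting $h$ through (10) gives
$$\partial_xW-\operatorname{Op}(\chi_1H+\mathsf C_1)W=\operatorname{Op}(\mathsf R)h'w+f_1,\qquad\|f_1\|_0\le C(\|f\|_1+\|V\|_0),\tag{11}$$
where
$$\mathsf R=r^2\mu'-i\,\partial_{\delta,\eta}\Theta\cdot\partial_y(\chi_1H).$$
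If $\varepsilon_0$ is small, then $\operatorname{Re}\mathsf R\ge r^2/2$ for $x\le1$. For $x\ge1$ we have $\mathsf R=r^2\mu'\ge0$. Hence $\operatorname{Re}\operatorname{Op}(\mathsf R)\ge0$ for large $\gamma$.

Modulo $S^{-2}$, the symbol of $h\operatorname{Op}(\mathsf R)h'-k\operatorname{Op}(\mathsf R)k$ is
$$-i(h'^2-kk')\,\partial_{\delta,\eta}\Theta\cdot\partial_y\mathsf R .$$
Since $h'^2-kk'=h^2/\Theta^3$, this operator lies in $\operatorname{Op}(S^{-1})h+\operatorname{Op}(S^{-2})$. Therefore
$$\operatorname{Re}(\operatorname{Op}(\mathsf R)h'w,W)\ge-C(|W|_0^2+|w|_{-1}^2).$$
Pair (11) with $W$, use $\operatorname{Re}H\ge c\gamma$ and sharp Gårding, and integrate in $x$. We obtain
$$|W(0)|_0^2+\gamma\|W\|_0^2\le C(\gamma^{-1}\|f\|_1^2+\|V\|_0^2).\tag{12}$$

*Step 3: the boundary equation.* At $x=0$, $h$ is bounded below on $\operatorname{supp}\chi$. Hence
$$|\operatorname{Op}(\chi_1\mathsf M)\chi Y|_0\le C(|g|_1+|W(0)|_0+|Y|_0).$$
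Applying $\operatorname{Op}(\chi_1\mathsf M')$ gives the same bound for $(\gamma+i\operatorname{Op}(\chi_1\vartheta))\chi Y$. Pair this with $\chi Y$. Since $\vartheta$ is real,
$$\gamma|\chi Y|_0\le C(|g|_1+|W(0)|_0+|Y|_0).$$
Together with (12), this proves (9). ∎

We apply the proposition to the differential problem
$$\partial_xV-\sum_{j<d}G_j(a)\partial_jV-\mathsf CV-\mathsf e\psi=f,\qquad B(a)V(0)+\sum_{j<d}b_j(a)\partial_j\psi+\mathsf c\psi=g.\tag{13}$$
Here $G_j=-\mathbf N^{-1}\mathbf A_j$, and $a$ is as in Proposition 2. The functions $\mathsf C,\mathsf e,\mathsf c$ are smooth with bounded derivatives, $\mathsf C$ does not couple the sides, and $\mathsf e=0$ for $x\ge1$.

A subscript $\gamma$ on a norm means that the function is first multiplied by $e^{-\gamma t}$. Put
$$\mathcal N_l^2=\gamma\|V\|_{l,\gamma}^2+|V(0)|_{l,\gamma}^2+|\psi|_{l+1,\gamma}^2 .$$
Use (8) with $z=\Lambda e^{-\gamma t}\psi$. The term $\|\mathsf e\psi\|_{1,\gamma}\le C|\psi|_{1,\gamma}$ is absorbed for large $\gamma$, so
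$$\mathcal N_0\le C\gamma^{-1}(\|f\|_{1,\gamma}+|g|_{1,\gamma}).\tag{14}$$
Letting $\gamma\to\infty$ gives *causality*: if the solution has finite weighted norms for all large $\gamma$, and $f,g$ vanish for $t<t_1$, then $V,\psi$ vanish for $t<t_1$.

**Proposition 3.** *Let $K_l$ be the $C^l$ norm of $(a,\mathsf C,\mathsf e,\mathsf c)$, and suppose $K_{k_0+3}\le1$. Let $f,g$ be of class $H^\infty$ on $\{t<1\}$ and vanish for $t<0$. Then (13) has a unique solution in the same class, and*
$$\|(V,\psi)\|_{H^l}\le C_l\big(\|(f,g)\|_{H^{l+1}}+K_{l+3}\|(f,g)\|_{H^1}\big),\tag{15}$$
*with $C_l$ independent of the coefficients.*

*Proof.* Uniqueness follows by extending a solution past $t=1$ with compact support in time and using causality. For existence, extend $f,g$ by a fixed extension operator, with support in $0\le t\le2$.

*Solvability in weighted spaces.* First let $\mathsf e=0$. Conjugation by $\Lambda^s$ preserves the class of operators in Proposition 2. So (8) holds at every Sobolev index, for large $\gamma$.

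Write $\mathfrak B=(\mathfrak B_1,\mathfrak B_2)$. Green's formula is
$$(PV,W)+(\mathfrak BY,\mu)=(V,P^*W)-(V(0),W(0)-\mathfrak B_1^*\mu)+(z,\mathfrak B_2^*\mu).$$
The operators on the right form a problem with principal symbols $(G^\sharp,\beta^\sharp)$. Its estimate at index $-s-1$ bounds the functional $(f,W)+(g,\mu)$. The Riesz representation theorem then gives a solution of the conjugated problem, linear in the data, with
$$\gamma\|V\|_s^2+|Y|_s^2\le C(\gamma^{-3}\|f\|_{s+1}^2+\gamma^{-2}|g|_{s+1}^2).$$
Since $\|\mathsf e\Lambda^{-1}z\|_{s+1}\le C|z|_s$, a Neumann series restores the term $\mathsf e\psi$ when $\gamma\ge\gamma(s)$.

*Independence of $\gamma$.* Take $s\geq2$ and $\gamma\le\gamma'\le\gamma+1$. Let $\phi(t)$ be smooth, equal to $0$ for $t\le0$ and to $t$ for $t\ge1$. The solutions for $\gamma$ and $\gamma'$ both have finite norms with the weight $e^{-\gamma t-(\gamma'-\gamma)\phi(t)}$. The extra factor only adds uniformly bounded lower-order terms to (13). By (14), the two solutions agree once $\gamma$ exceeds a fixed number.

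We thus obtain a single solution with all tangential derivatives in $L^2$. It vanishes for $t<0$ by causality. The equation gives its normal derivatives.

*The tame estimate.* As in [CS], apply Proposition 2 to the whole family $\gamma^{l-|\alpha|}\partial_y^\alpha(V,\psi)$, $|\alpha|\le l$. The commutator terms with exactly one derivative on $G_j$ form a matrix term of order zero that does not couple the sides. We keep them in the operator, together with $\mathsf C\partial^\alpha V$.

The remaining interior terms are $\partial^\alpha(\mathsf e\psi)$, the terms with at least two derivatives on $G_j$, and those with at least one on $\mathsf C$. The remaining boundary terms are $\partial^\alpha(\mathsf c\psi)$ and the terms with a derivative on $B$ or $b_j$. By interpolation, their weighted tangential $H^1$ norms are at most
$$C_l\sum_{j=0}^l(1+K_{j+3})\mathcal N_{l-j}\le C_l(\mathcal N_l+K_{l+3}\mathcal N_0).$$
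Hence
$$\mathcal N_l\le C_l\gamma^{-1}\big(\|f\|_{l+1,\gamma}+|g|_{l+1,\gamma}+\mathcal N_l+K_{l+3}\mathcal N_0\big).$$
Fix $\gamma$ large, depending only on $l$, and use (14). This proves (15) for tangential derivatives.

Finally, the equation expresses every other derivative of order at most $l$ as a sum of products. In each product, derivatives of the coefficients of total order $j$ multiply a derivative of $f$, or a tangential derivative of $V$ or $\psi$, of order at most $l-j$. The same interpolation bounds these terms. ∎

## 4. Proof of Theorem A

Since $\Delta(1,0)\ne0$, we have $b_0\ne0$. Differentiating (2) in time therefore determines all time derivatives of $(u,\varphi)$ at $t=0$ as smooth differential expressions in the data.

**A local inverse.** Let $\chi_0(x)$ equal $1$ for $x\le1/2$ and $0$ for $x\ge1$. Define
$$\mathcal P(u,\varphi)=\big(L(\chi_0u,\chi_0\nabla\varphi)u,\ \mathbf G(u|_{x=0},\nabla\varphi)\big).$$
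Let $\mathbb E$ and $\mathbb F$ be the spaces of unknowns and of right-hand sides of class $H^\infty$ on $\{t<1\}$. Let $\mathbb E_0$ and $\mathbb F_0$ be the subspaces of functions vanishing for $t<0$. By Seeley extension, all four are tame direct summands of $H^\infty$ spaces on Euclidean space, so they are tame Fréchet spaces. By the Moser inequalities, $\mathcal P$ is smooth and tame near $0$.

In $D\mathcal P(u,\varphi)(\dot u,\psi)$, the interior terms containing $\nabla\psi$ are $-\chi_0\sum\partial_j\psi\,\mathbf A_j\varsigma\partial_xu$. They are removed by Alinhac's good unknown [Al],
$$V=\dot u-\chi_0\psi\,\varsigma\partial_xu.$$
After multiplication by $\mathbf N^{-1}$, the linearized problem has exactly the form (13). Here the boundary components of $a$ are extended to $x>0$ with the factor $\chi_0$.

By Proposition 3, $D\mathcal P(w):\mathbb E_0\to\mathbb F_0$ has a tame inverse for $w$ near $0$ in $\mathbb E$. The resolvent identity shows that the family of inverses is continuous.

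We use Hamilton's Nash–Moser theorem [Ha, II.3.1.1 and III.1.1.1]: *a smooth tame map between tame spaces, whose derivative has a continuous tame family of inverses on an open set, has smooth tame local inverses there.* Apply it to
$$\mathbb E\times\mathbb E_0\ni(w,v)\longmapsto(w,\ \mathcal P(w+v)-\mathcal P(w))\in\mathbb E\times\mathbb F_0 .$$
We obtain a smooth tame map $\Psi$, defined near $(0,0)$ and with values in $\mathbb E_0$, such that $\Psi(0,0)=0$ and
$$\mathcal P(w+\Psi(w,k))=\mathcal P(w)+k.$$

Let $\mathcal Q=\{0\le t\le\frac12,\ |y'|\le\frac12,\ 0\le x\le\frac12\}$, and let $\varpi$ be a compactly supported cutoff equal to $1$ on $\mathcal Q$. Suppose $w\in\mathbb E$ is small and $\varpi\mathcal P(w)$ vanishes to infinite order at $t=0$. Then
$$w+\Psi\big(w,-\mathbf 1_{t>0}\,\varpi\,\mathcal P(w)\big)\tag{16}$$
solves (2) on $\mathcal Q$ and has the same data as $w$.

**Local uniqueness.** We claim that two smooth solutions on $\mathcal Q$, small in $C^2$ and with the same data, agree on a fixed neighbourhood of the origin.

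Their difference vanishes to infinite order at $t=0$. Extend it by zero to $t<0$. The functions
$$\psi=\varphi_2-\varphi_1,\qquad V=u_2-u_1-\psi\,\varsigma\partial_xu_2$$
solve a homogeneous problem (13), in which $B$ and the $b_j$ are averages of derivatives of $\mathbf G$.

Introduce the time $\tilde t=t+\epsilon(|y'|^2+x^2)$, with $\epsilon>0$ small and fixed. For $\tilde t\le\epsilon/16$, the unknowns are supported in $|y'|^2+x^2\le1/16$. We can therefore extend the coefficients and cut them off outside this region so that $\|a\|_{C^1}\le\varepsilon_0$.

In the new variables the term $\mathsf e\psi$ becomes $\mathsf e\,\psi(\tilde t-\epsilon x^2,y')$. Its weighted norm is still at most $C|\psi|_{1,\gamma}$, so (14) still holds. Multiply $V$ and $\psi$ by a cutoff equal to $1$ for $\tilde t\le\epsilon/32$ and to $0$ for $\tilde t\ge\epsilon/16$. Causality gives $V=0$ and $\psi=0$ for $\tilde t<\epsilon/32$. This proves the claim.

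The equations are invariant under the scaling
$$(u,\varphi)\mapsto\big(u(\varepsilon y,\varepsilon x),\ \varepsilon^{-1}\varphi(\varepsilon y)\big).\tag{17}$$
As $\varepsilon\to0$, this sends a smooth configuration to its tangent planar one in $C^\infty_{\rm loc}$. Hence local uniqueness holds at every regular point of a front, without smallness.

**Proof of (a).** Near a point of the initial front, take the configuration provided by compatibility. Rescale it by (17), and multiply it by a fixed cutoff equal to $1$ near $\operatorname{supp}\varpi$. The result tends to $0$ in $\mathbb E$. For small $\varepsilon$, (16) gives a solution near the chosen point.

Away from the front, use the classical Cauchy theory. By local uniqueness, all these solutions agree near $t=0$ on their overlaps. By compactness they define a solution on some interval $[0,T]$.

Shrink $T$ so that the front stays regular. The set of times up to which a second solution agrees with this one is closed. It is open by local uniqueness. This proves uniqueness.

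**Proof of (b).** Since $\Psi$ is smooth, there is $l$ such that (16) is Lipschitz from a small $H^l$ ball of admissible $w$ into $C^2$.

Given compatible data, build $w$ near a point of the front from the Taylor coefficients at $t=0$, by Borel's construction. Use fixed cutoffs for the terms of order at most $l$, and make the remaining terms arbitrarily small in $H^l$. For $s$ large, $\|w\|_{H^l}$ and $\|w-\tilde w\|_{H^l}$ are then bounded by $C\|w_0\|_{C^s}$ and $C\|w_0-\tilde w_0\|_{C^s}$, up to arbitrarily small errors.

This gives solutions on boxes of fixed size, small in $C^2$ and depending on the data in a Lipschitz way. By the uniform local uniqueness above, they glue together on a fixed strip along the front. By finite speed of propagation, they glue for a fixed time with the solutions of the Cauchy problem away from the front. The latter are also Lipschitz from $C^s$ to $C^1$. Uniqueness follows as in (a). ∎

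## 5. The Lopatinskii determinant of elastodynamics

From now on we use the notation of §1.3, and dot products are bilinear.

System (4) is symmetric hyperbolic in the variables $(p,v,F)$. Its speeds are
$$v\cdot k,\qquad v\cdot k\pm|F^\top k|,\qquad v\cdot k\pm\big(p'|k|^2+|F^\top k|^2\big)^{1/2}.$$
They have constant multiplicities because $F$ is invertible. The last two, the acoustic speeds, are simple.

**The outgoing mode.** Use waves $e^{i(\eta\cdot y'+\xi x-\omega t)}$, so that $\omega=i\tau$. Put $k=(\eta,\xi)$ and $\Omega=\omega-M\xi$. We also regard $\eta$ as a vector of $\mathbb R^d$ orthogonal to $e$.

By the Lax conditions, $E^-$ has no upstream component and has codimension one downstream. The acoustic equation $\Omega^2=\langle k\rangle^2$ is quadratic in $\xi$, with no real root when $\operatorname{Im}\omega>0$. At $\eta=0$ it has one root in each half-plane, so this holds for all $\eta$. The outgoing root is the one with $\operatorname{Im}\xi<0$. Its eigenvector is
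$$r=\big(k\cdot k,\ \Omega k,\ (-(F_j\cdot k)k)_j\big)\neq0.$$
By symmetry, $E^-=\{V:\ r\cdot A_dV=0\}$.

For this root $\Omega\neq0$, even when $\gamma=0$. Indeed, $\omega=M\xi$ would make $k$ real, and then $\langle k\rangle=0$ would give $\zeta=0$.

**The jump conditions.** Since $m^2\ne1$, (6) can be solved locally as $U^+=\mathcal H(U^-,n,\sigma)$. With $U^-$ fixed, the linearization is $V=\sum_{j<d}\mathbf h_j\partial_j\psi$. Its symbol is $i\mathbf h$, where
$$\mathbf h(\omega,\eta)=-\omega\mathbf h_0+\sum_{j\ge1}\eta_j\mathbf h_j=(\dot p,\dot v,\dot F)$$
is the variation produced by $\dot n=-\eta$ and $\dot\sigma=-\omega$.

Put $J=1-R$ and $L_0=M\omega+f\cdot F^\top\eta$. From (6),
$$\dot{\mathfrak m}=\frac\omega R,\qquad\dot{\mathfrak b}_j=-\frac{F_j\cdot\eta}R,\qquad(1-m^2)\dot p=-\frac{2JL_0}R,$$
$$\dot v=(J\dot{\mathfrak m}-M\dot p)e-MJ\eta,\qquad\dot F_j=(J\dot{\mathfrak b}_j-f_j\dot p)e-f_jJ\eta .$$
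Therefore
$$\begin{aligned}A_d\mathbf h&=\Big(M\dot p+\dot v\cdot e,\ \ M\dot v+\dot pe-\sum f_j\dot F_j,\ \ (M\dot F_j-f_j\dot v)_j\Big)\\&=\frac JR\Big(\omega,\ -L_0e-Rm^2\eta,\ \big(-(MF_j\cdot\eta+f_j\omega)e\big)_j\Big).\end{aligned}$$
With $g=F^\top k$ we have
$$L_0=M\Omega+m^2\xi+f\cdot g,\qquad MF^\top\eta+f\omega=Mg+\Omega f.$$
Using $\Omega^2=k\cdot k+g\cdot g$, we find, for either acoustic root,
$$r\cdot A_d\mathbf h=\frac{1-R}R\,\Omega\,\big[(1-m^2)\xi^2-(Rm^2-1)|\eta|^2\big].\tag{18}$$
At the outgoing root this is $\Delta$, up to a nonvanishing factor. For $d=2$ it agrees with the equation obtained in [Tr].

**Proof of Theorem B(i).** A zero of $\Delta$ must have $\eta\ne0$.

Suppose first that $Rm^2<1$. A zero would have $\xi=-i\mu$ with $\mu>0$ and $(1-m^2)\mu^2<|\eta|^2$. Then $|\operatorname{Im}\sqrt{k\cdot k}|<m\mu$. Every complex vector $Z$ satisfies $|\operatorname{Im}\sqrt{Z\cdot Z}|\le|\operatorname{Im}Z|$, because $|Z\cdot Z|\le|Z|^2$. Taking $Z=(\sqrt{k\cdot k},g)$ gives
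$$|\operatorname{Im}\Omega|^2<(m^2+|f|^2)\mu^2=M^2\mu^2.$$
Hence $\operatorname{Im}\omega<0$, so there is no zero with $\gamma\geq0$.

Suppose now that $Rm^2\ge1$. At a zero, $k$ is real, so $\omega$ is real. After changing the sign of $(\omega,k)$ if necessary, $\omega=M\xi-\langle k\rangle$. The normal group velocity is
$$\partial_\xi\omega=-\mathfrak g(k)/\langle k\rangle.$$
So $\xi$ is the limit of the outgoing root exactly when $\mathfrak g(k)\ge0$.

The set $\{\mathfrak g\ge0\}$ is a convex cone, circular for the norm $\langle\cdot\rangle$, with $e$ in its interior. It meets $\{\xi=0\}$ only at $0$, because $|f|<M$. Its section
$$\mathcal E=\{\eta:\ \mathfrak g(\eta,1)\ge0\}$$
is therefore a solid ellipsoid around $0$. By (18), there is no zero if $Rm^2=1$. If $Rm^2>1$, the zeros correspond, up to real multiples, to the points of $\mathcal E$ with $|\eta|=\varrho$.

At an interior point of $\mathcal E$, both acoustic roots are real and simple, and (18) shows that the zero is simple. On every other branch, upstream or downstream, $\partial_\xi\omega$ has a positive lower bound by the Lax conditions. Each such branch contributes one real root with nonzero group velocity. So the zero is hyperbolic. Thus the shock is regular unless the sphere $|\eta|=\varrho$ meets $\partial\mathcal E$, which is condition (7).

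It remains to propagate (5); compare [MTT]. Put $q=\operatorname{div}(\rho F_j)$. By (4), the antisymmetric space-time tensor $\rho\,(1,v)\wedge(0,F_j)$ has divergence $-q(1,v)$. Hence $\partial_tq+\operatorname{div}(qv)=0$.

By (6), the normal trace of this tensor is continuous across the front. Taking its surface divergence gives $[q(v\cdot n-\sigma)]=0$. So $q$ remains zero along every particle path. Likewise, $\rho\det F$ is transported by the flow and is continuous across the front. ∎

**Proof of Theorem B(iii).** Let $d=2$ and $k=(1,\xi)$. The condition that $\mathfrak g(k)=0$ or $\mathfrak g(-k)=0$ is a quadratic equation in $\xi$, with roots
$$\xi=\frac{-\ell_0\sqrt{1-m^2}\pm MS}{(1+|f|^2)\sqrt{1-m^2}}.$$
Substituting them in $(1-m^2)\xi^2=Rm^2-1$ gives the stated condition.

For $d\ge3$ take
$$p=2\sqrt\rho,\qquad\rho^+=1,\qquad\rho^-=\tfrac19,\qquad F=\operatorname{diag}(a_1,\dots,a_{d-1},\tfrac13),$$
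with $a_1=\frac12$, $a_2=6$ and all other $a_j=1$. Then $\det F=1$, $m^2=\frac16$, $M^2=\frac5{18}$ and $\varrho^2=\frac53$. The Lax conditions hold, and
$$\mathcal E=\Big\{\sum(1+a_j^2)\eta_j^2\le\tfrac{10}3\Big\}.$$
Since $a_1<1<a_2$, the sphere $|\eta|=\varrho$ has points strictly inside and strictly outside $\mathcal E$. This persists for all nearby shocks. The sphere is connected, so it meets $\partial\mathcal E$. ∎

## 6. Proof of Theorem B(ii)

Let $\eta_0$ satisfy (7), and put $k_0=(\eta_0,1)$. Suppose that the shock is $\theta$-well posed for some $\theta>1/2$, with constants $s,\delta_0,T$.

### Step 1. Nearby planar shocks

Keep $\rho^\pm$ fixed, so that $m$, $R$ and $\varrho$ are fixed. Vary $F$ with $\det F$ fixed, put $M=(m^2+|f|^2)^{1/2}$, and define the upstream state by (6). This produces Lax shocks satisfying (5).

With $g=F^\top k_0$,
$$\mathfrak g(k_0)=1+f\cdot g-\sqrt{m^2+|f|^2}\,\sqrt{|k_0|^2+|g|^2}.$$
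Multiplying $F$ on the left by unimodular shears realizes both curves $\nu\mapsto(f+\nu g,g)$ and $\nu\mapsto(f,g+\nu f)$. Put $g_1=g-\langle k_0\rangle f/M$. The derivatives of $\mathfrak g(k_0)$ along the two curves are
$$g\cdot g_1\qquad\text{and}\qquad-\frac{M}{\langle k_0\rangle}f\cdot g_1.$$
Since $f$ and $g$ are independent, $g_1$ is a nonzero vector in their span. So at least one derivative is nonzero. Fix such a curve.

The function $\xi\mapsto M\xi-\langle k\rangle$ has negative second derivative for $\eta\ne0$. Its critical point $\xi_g(\eta,\nu)$ is therefore smooth, and
$$\xi_g(\eta_0,0)=1,\qquad\partial_\nu\xi_g(\eta_0,0)\ne0.\tag{19}$$

### Step 2. Exact sheared solutions

Put $e'=-\eta_0/|\eta_0|$. On each side of one of these shocks, add $v'(t,x)e'$ to $v$ and $F'_j(t,x)e'$ to $F_j$. System (4) reduces exactly to the linear system
$$(\partial_t+M^\pm\partial_x)v'=f^\pm\cdot\partial_xF',\qquad(\partial_t+M^\pm\partial_x)F'=f^\pm\partial_xv',$$
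where $(M^+,f^+)=(M,f)$ and $(M^-,f^-)=(RM,Rf)$.

All its speeds are nonzero. We can therefore solve it on the whole $(t,x)$ plane with
$$v'(t,0)=-\kappa\phi(t),\qquad F'(t,0)=0,$$
where $\phi\in C_c^\infty$ and $\phi(t)=t$ near $0$. Call the resulting states $\bar U^\pm$. Together with the front $x=0$, they satisfy (4) and (6). They satisfy (5) because they do not depend on $y'$ and $F'$ is parallel to $f$.

Fix $\kappa>0$ so small that, for small $\nu$, their data have $C^s$ norm at most $\delta_0/2$. For $t,|x|\le t_0$, with a fixed $t_0\in(0,T]$, these solutions are affine. Downstream,
$$v'=\kappa(Mx/m^2-t),\qquad F'=\kappa xf/m^2 .$$
From now on we use the coordinate $y'+\kappa t^2e'/2$ in place of $y'$. By Galilean invariance, this removes the velocity $-\kappa te'$ from the coefficients of the linearized equations and jump conditions.

### Step 3. Equations for a perturbation

Consider a second solution with the same upstream datum and the same initial front. Let $\psi$ be its front, let $\dot u$ be the downstream difference in the coordinates of (2), and let $E\ll1$ be the $C^1$ distance between the two solutions.

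All upstream characteristics enter the front. The usual energy estimate therefore gives $U^-=\bar U^-$ on $\{x<\psi\}$.

Put $V=\dot u-\psi\partial_x\bar U^+$. Let $\lambda\eta\in\mathbb Z^{d-1}$, and let a hat denote the Fourier coefficient at this frequency. Since $\partial_x\bar U^+$ solves the linearized equations, Taylor expansion gives, for $0\le t,x\le t_0$,
$$\partial_t\hat V+A_d\partial_x\hat V+i\lambda\big(A(\eta,0)+xA'\big)\hat V+\mathsf C_0\hat V=O(E^2),\tag{20}$$
$$\hat V|_{x=0}=\mathbf h_0\partial_t\hat\psi+\Big(i\lambda\sum_{j\ge1}\eta_j\mathbf h_j+\mathbf h_*\Big)\hat\psi+O(E^2).\tag{21}$$
Here $A(k)$ is the symmetric symbol of the planar downstream state, and the symmetric matrix $A'$ comes from the shear. The matrices $A'$, $\mathsf C_0$ and the vector $\mathbf h_*$ do not depend on $t$, $x$ or $\lambda$. All bounds are uniform in $\lambda$ and in $(\eta,\nu)$ near $(\eta_0,0)$.

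Put $\kappa'=\kappa\,e'\cdot\eta/m^2<0$. The relevant simple eigenvalue of $A(k)+XA'$ is
$$\omega_*(X,\xi)=M\xi+\kappa'MX-\sqrt{k\cdot k+(F^\top k+\kappa'Xf)\cdot(F^\top k+\kappa'Xf)} .$$
Let $r(X,\xi)$ be a holomorphic eigenvector extending the vector $r$ of Section 5. At $(X,\xi)=(0,\xi_g)$,
$$\alpha:=-\partial_X\omega_*=-\kappa'\Big(M-\frac{f\cdot F^\top k}{\langle k\rangle}\Big)>0,\qquad\beta:=-\tfrac12\partial_\xi^2\omega_*>0.\tag{22}$$
These signs say that the shear turns acoustic rays back toward the front. Let $\alpha_0,\beta_0,r_0$ be the values of $\alpha,\beta,r(0,\xi_g)$ at $(\eta,\nu)=(\eta_0,0)$.

### Step 4. A growing adjoint quasimode

Let $z_1<0$ be a zero of $\operatorname{Ai}'$. Since $\operatorname{Ai}''(z)=z\operatorname{Ai}(z)$, the equation
$$q\operatorname{Ai}(z)-i\operatorname{Ai}'(z)=0\tag{23}$$
has a root $z_*=z_1+iq/|z_1|+O(q^2)$. Fix a small $q>0$, so that $\operatorname{Im}z_*>0$.

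Choose a sequence $\lambda\to\infty$, $\eta\to\eta_0$, with $|\eta|=\varrho$ and $\lambda\eta\in\mathbb Z^{d-1}$. Put
$$\varepsilon=\big(\alpha_0/(\beta_0\lambda)\big)^{1/3}.$$
By (19), we can choose $\nu\to0$ such that $\xi_g=1-q\varepsilon$.

**Lemma 4.** *Fix $N$. For large $\lambda$ in this sequence there are $\omega$ with $\lambda\operatorname{Im}\omega\ge c\lambda^{1/3}$ and a function $Z(x)$, $x\geq0$, such that $|Z|\le Ce^{-\lambda\varepsilon x}$ and*
$$-A_dZ'+i\lambda\big(A(\eta,0)+xA'-\omega\big)Z+\mathsf C_0^\top Z=O(\lambda^{-N}),\tag{24}$$
$$Z(0)\cdot A_d\big(i\lambda\mathbf h(\omega,\eta)+\mathbf h_*\big)=0.\tag{25}$$
*Moreover, uniformly for bounded $\lambda\varepsilon x$,*
$$e^{i\lambda\xi_gx}Z(x)=2\pi\operatorname{Ai}(z_*+\lambda\varepsilon x)\,r_0+o(1).\tag{26}$$

*Proof.* Let $\omega=\omega_*(0,\xi_g)+\beta\varepsilon^2z$, with $z$ in a fixed disc around $z_*$. Everything below is holomorphic in $z$. We use a WKB expansion in the variable $\xi$, in which there is no turning point.

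*The phase.* Since $\alpha\ne0$, the equation $\omega_*(X,\xi)=\omega$ defines a holomorphic function $X(\xi)$ on a disc of fixed radius around $\xi_g$. Put
$$\Phi(\xi)=-\int_{\xi_g}^\xi X .$$
For $\xi=\xi_g-\varepsilon\mu$, Taylor expansion and (22) give
$$X=-\frac\beta\alpha\varepsilon^2(z+\mu^2)+O\big(\varepsilon^3(1+|\mu|)^3\big),$$
$$-i\lambda\Phi=i\,\frac{\beta\alpha_0}{\alpha\beta_0}\Big(z\mu+\frac{\mu^3}3\Big)+O\big(\varepsilon(1+|\mu|)^4\big).\tag{27}$$

Let the contour $\mathcal C$ run along straight segments from $i+c_1\varepsilon^{-1}e^{5\pi i/6}$ to $i$, and then to $i+c_1\varepsilon^{-1}e^{\pi i/6}$. If $c_1>0$ is small, (27) gives
$$|e^{-i\lambda\Phi}|\le Ce^{-|\mu|^3/8},\qquad|e^{-i\lambda x\xi}|\le e^{-\lambda\varepsilon x}\qquad\text{on }\mathcal C.\tag{28}$$

*The amplitude.* Set
$$Z(x)=\int_{\mathcal C}e^{-i\lambda(x\xi+\Phi(\xi))}\,a(\xi)\,d\mu,\qquad a=\sum_{j=0}^N\lambda^{-j}a_j .$$
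Integrate by parts to remove the factor $x$ in (24). By (28), the endpoint terms are $O(e^{-c\lambda})$. Up to these terms, the left side of (24) is the same integral with amplitude
$$i\lambda\mathcal Ma+A'\partial_\xi a+\mathsf C_0^\top a,\qquad\mathcal M=A(\eta,\xi)+X(\xi)A'-\omega .$$
We solve successively
$$\mathcal Ma_0=0,\qquad i\mathcal Ma_{j+1}=-(A'\partial_\xi+\mathsf C_0^\top)a_j.$$

The symmetric matrix $\mathcal M$ has kernel $\mathbb Cr$ and range $\{v:r\cdot v=0\}$, where $r=r(X(\xi),\xi)$. Each solvability condition is a scalar linear differential equation for the component of $a_j$ along $r$. Its leading coefficient is
$$r\cdot A'r=(\partial_X\omega_*)\,r\cdot r\ne0.$$
So the $a_j$ exist and are holomorphic and uniformly bounded on a fixed disc. We normalize $a_0=r$ at $\xi=\xi_g$. With (28), this proves (24) and the bound on $Z$.

*The boundary condition.* Let
$$D(\xi)=r(0,\xi)\cdot A_d\mathbf h(\omega_*(0,\xi),\eta).$$
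Since $|\eta|=\varrho$, formula (18) gives
$$D(\xi)=\frac{1-R}R(1-m^2)\,\Omega\,(\xi^2-1).$$
Thus $D$ has a simple zero at $\xi=1$. We also have $\omega=\omega_*(0,\xi)+O(|X|)$, $\xi-1=-\varepsilon(q+\mu)$ and $\lambda^{-1}=O(\varepsilon^3)$. Therefore
$$a\cdot A_d\Big(\mathbf h(\omega,\eta)+\frac{\mathbf h_*}{i\lambda}\Big)=-D'(1)\,\varepsilon(q+\mu)+O\big(\varepsilon^2(1+|\mu|)^2\big).$$

Divide the left side of (25) by $\lambda\varepsilon$. By (27), (28) and dominated convergence, the quotient converges, uniformly in $z$, to a nonzero constant times
$$\int(q+\mu)e^{i(z\mu+\mu^3/3)}\,d\mu=2\pi\big(q\operatorname{Ai}(z)-i\operatorname{Ai}'(z)\big).$$
By (23) and Hurwitz's theorem, (25) has a root $z\to z_*$. For this root,
$$\lambda\operatorname{Im}\omega=\lambda\beta\varepsilon^2\operatorname{Im}z\ge c\lambda^{1/3}.$$
Dominated convergence also gives (26). ∎

### Step 5. The contradiction

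Since $\theta>1/2$, we can choose an integer $Q>s$ with
$$2\theta(Q-s)>Q+1.\tag{29}$$
Apply Lemma 4 with $N=Q+2$. Choose a real $\chi\in C_c^\infty(0,\infty)$ with $\int\chi(X)\operatorname{Ai}(z_*+X)\,dX\ne0$.

Perturb the datum of the sheared solution by adding
$$\lambda^{-Q}\chi(\lambda\varepsilon x)\cos\big(\lambda(\eta\cdot y'+\xi_gx)\big)\,k_0$$
to the downstream velocity. The new datum is compatible, because the perturbation vanishes near the front. It satisfies (5), because $\rho$ and $F$ are unchanged. The perturbation has $C^s$ norm $O(\lambda^{s-Q})$. By the assumed well-posedness, a solution exists, and (3) gives
$$E\le C\lambda^{-\theta(Q-s)}.$$

Define
$$I(t)=\int_0^{t_0}Z\cdot\hat V\,dx-\big(Z(0)\cdot A_d\mathbf h_0\big)\hat\psi .$$
By (21) and (25),
$$Z(0)\cdot A_d\hat V|_{x=0}=\big(Z(0)\cdot A_d\mathbf h_0\big)(\partial_t+i\lambda\omega)\hat\psi+O(E^2).$$
Now use (20), integrate by parts in $x$, and apply (24). The boundary term at $x=t_0$ is $O(e^{-\lambda\varepsilon t_0}E)$. We obtain
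$$I'=-i\lambda\omega I+O(E^2+\lambda^{-N}E).$$
Since $|I(t_0)|\le CE$, integrating backward in time and using (29) gives
$$|I(0)|\le C\big(e^{-c\lambda^{1/3}}E+E^2+\lambda^{-N}E\big)=o(\lambda^{-Q-1}).$$

On the other hand, $\psi=0$ at $t=0$, and the velocity component of $r_0$ is $-\langle k_0\rangle k_0$. By (26) and the choice of $\chi$,
$$|I(0)|\ge c\,\lambda^{-Q}(\lambda\varepsilon)^{-1}\ge c\,\lambda^{-Q-1}.$$
This is a contradiction, and Theorem B is proved. ∎

## References

[Al] S. Alinhac, Existence d'ondes de raréfaction pour des systèmes quasi-linéaires hyperboliques multidimensionnels, *Comm. PDE* 14 (1989).

[BRSZ] S. Benzoni-Gavage, F. Rousset, D. Serre, K. Zumbrun, Generic types and transitions in hyperbolic initial-boundary-value problems, *Proc. Roy. Soc. Edinburgh A* 132 (2002).

[BS] S. Benzoni-Gavage, D. Serre, *Multi-dimensional Hyperbolic Partial Differential Equations*, Oxford, 2007.

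[CG] J.-F. Coulombel, O. Guès, Geometric optics expansions with amplification for hyperbolic boundary value problems: linear problems, *Ann. Inst. Fourier* 60 (2010).

[Cor] S. Correa, Energy estimates for the WR class, arXiv:2307.12431.

[Cou] J.-F. Coulombel, Weakly stable multidimensional shocks, *Ann. IHP Anal. Non Linéaire* 21 (2004).

[CS] J.-F. Coulombel, P. Secchi, Nonlinear compressible vortex sheets in two space dimensions, *Ann. Sci. ENS* 41 (2008).

[CW] J.-F. Coulombel, M. Williams, On the Mach stem configuration with shallow angle, arXiv:1807.04143.

[Es] G. Eskin, Well-posedness and propagation of singularities for initial boundary value problem for second order hyperbolic equation with general boundary condition, *Sém. Goulaouic–Schwartz* 1979–80, exp. 2.

[Ha] R. Hamilton, The inverse function theorem of Nash and Moser, *Bull. AMS* 7 (1982).

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

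[Ik] M. Ikawa, On the mixed problems for the wave equation in an interior domain II, *Osaka J. Math.* 17 (1980).

[Kr] H.-O. Kreiss, Initial boundary value problems for hyperbolic systems, *Comm. Pure Appl. Math.* 23 (1970).

[LNT] N. Lerner, T. Nguyen, B. Texier, The onset of instability in first-order systems, *J. Eur. Math. Soc.* 20 (2018).

[Ma] A. Majda, *The stability of multi-dimensional shock fronts* and *The existence of multi-dimensional shock fronts*, Mem. AMS 275 and 281 (1983).

[Me1] G. Métivier, The block structure condition for symmetric hyperbolic systems, *Bull. London Math. Soc.* 32 (2000).

[Me2] G. Métivier, Stability of multidimensional shocks, in *Advances in the Theory of Shock Waves*, Birkhäuser, 2001.

[MTT] A. Morando, Y. Trakhinin, P. Trebeschi, Structural stability of shock waves in 2D compressible elastodynamics, *Math. Ann.* 378 (2020).

[MZ] G. Métivier, K. Zumbrun, Hyperbolic boundary value problems for symmetric systems with variable multiplicities, *J. Differential Equations* 211 (2005).

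[PV] R. Plaza, F. Vallejo, Stability of classical shock fronts for compressible hyperelastic materials of Hadamard type, arXiv:2011.06140.

[ST] A. Shafeev, Y. Trakhinin, Three-dimensional structural stability of shock waves in elastodynamics, arXiv:2506.23572.

[Tr] Y. Trakhinin, On weak stability of shock waves in 2D compressible elastodynamics, arXiv:2102.08916.
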